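\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\var}{var}

\title{A Quantum Failure of Gluing That Cohomology Cannot See}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghose has recently described the quantum Rashomon effect as a failure to glue local accounts, and has
suggested that this failure is represented by a \v{C}ech cohomology class. This paper shows that a single
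qutrit can escape every such class. In each dimension $d\ge3$ there are Kochen--Specker sets of $N$ real
rays, with $N$ arbitrarily large, on which every global account fails in a fixed fraction of the contexts,
although the obstruction of every local account vanishes with all abelian coefficients. These sets pass
the cohomological $k$-consistency test for $k$ proportional to $N$, and their shortest loop of contexts has
length of order $\log N$. Both orders are optimal. The same sets refute Car\`u's conjecture that iterated
joint models make cohomology a complete invariant of contextuality. I close with the consequences for tests
of whether a single joint probability space exists.
\end{abstract}

\section{The Rashomon effect and its witnesses: a brief summary}
Building on Frauchiger and Renner \cite{FR}, Szangolies \cite{Sz} exhibited quantum agents whose accounts
are individually coherent but belong to no common story. Ghose \cite{Ghose} identified this with the
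absence of a global section in the sense of Abramsky and Brandenburger \cite{AB}. He added that, with
abelian coefficients built from the support of the data, the failure can be represented by a nontrivial
\v{C}ech class.

The class in question is due to Abramsky, Mansfield and Barbosa \cite{AMB}. It is known to miss some
contextuality, such as Hardy's paradox. It can also miss \emph{strong} contextuality, where no global
account exists at all \cite{AMB,Caru17}, but those examples are possibility tables with no quantum
realization supplied. On the quantum side, Abramsky et al.\ \cite{ABKLM} proved that cohomology detects
every All-versus-Nothing argument, and remarked that this covered all quantum strong contextuality then
known.

Two refinements have since been proposed. Car\`u \cite{Caru18} applied the obstruction to iterated
\emph{joint models}, proved completeness for a large class of models, and conjectured it in general.
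\'O~Conghaile \cite{OC} applied it to all sets of at most $k$ variables. Lower bounds for his test are
known for classical constraint problems \cite{LP}, including bounds linear in the number of variables
\cite{CN,CGP}. Those results do not ask that the constraints be the orthogonality relations of a quantum
system.

Neither refinement suffices, even for the smallest quantum system that has Kochen--Specker sets:
\begin{quote}
A qutrit has families of perspectives with \emph{no} global account, although any sufficiently small
constant fraction of them can be reconciled and \emph{all} the obstruction classes of their local accounts
are zero.
\end{quote}
To my knowledge these are also the first Kochen--Specker sets of arbitrarily large girth.

\section{Gluing and its cohomological tests (minimal formulation)}

\subsection{Contexts and loops}
A \emph{configuration} is a finite set $X$ of rays in $\R^d\subset\mathbb{C}^d$ in which every maximal set
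of mutually orthogonal rays has $d$ elements. These sets are the \emph{contexts}, and $\M$ is their
collection. They are exactly the maximal commuting families among the projectors onto the rays. Thus no
compatibility relation between the rays is left out, and no ray appears under two names.

The \emph{incidence graph} joins each ray to the contexts containing it. A \emph{loop} of length $\ell$ is
a cycle of this graph through $\ell$ contexts. The \emph{girth} is the least length of a loop, and a
family without loops is a \emph{forest}. I use the same words for abstract hypergraphs.

\subsection{Local accounts}
An \emph{account} of a context $C$ is a map $C\to\{0,1\}$ with exactly one value $1$. For $U\subseteq X$,
let $\F(U)$ consist of the maps $U\to\{0,1\}$ whose restriction to each $U\cap C$ extends to an account of
$C$. This presheaf is the support of the Born statistics of any full-rank state. If $\F(X)=\emptyset$,
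then $X$ is a \emph{Kochen--Specker set}, and every state is strongly contextual on it.

The contexts of a forest can be ordered, starting from any one, so that each meets the union of its
predecessors in at most one ray. Hence an account of one context always extends over a forest.

\subsection{Gluing with integer coefficients}\label{sec:tests}
Let $\Z\F(U)$ be the free abelian group on $\F(U)$, with restrictions extended linearly. Each
$s\in\F(C_0)$ has an obstruction class $\gamma(s)$ in a relative first \v{C}ech cohomology group. I need
only the following criterion \cite{AMB}, which holds for any empirical model on a connected cover:
$\gamma(s)=0$ if and only if there are $r_C\in\Z\F(C)$, $C\in\M$, that agree on overlaps and have
$r_{C_0}=s$.

Integer coefficients are universal. Any natural map $\eta$ from $\F$ to a presheaf of abelian groups
extends linearly to $\Z\F$. So if $\gamma(s)=0$, then $\eta(s)$ also extends to a compatible family.

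For $k\ge d$, say that $X$ \emph{passes the test of level $k$} if there is a subpresheaf $\Hh\subseteq\F$,
defined on the sets of at most $k$ rays, such that:
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item $\Hh(C)=\F(C)$ for every context $C$;
\item for every $U_0$ and $s\in\Hh(U_0)$ there are $r_U\in\Z\Hh(U)$, $|U|\le k$, with $r_{U_0}=s$ and
$r_U|_V=r_V$ whenever $V\subseteq U$.
\end{enumerate}
Condition (b) makes the restriction maps of $\Hh$ surjective, since for $U\supseteq U_0$ some term of $r_U$
must restrict to $s$. Consequently the cohomological $k$-consistency algorithm \cite{OC} deletes nothing
from $\Hh$, and it accepts. Moreover, any $\lfloor k/d\rfloor$ contexts have a common account, which may be
prescribed freely on one of them.

Car\`u's joint models \cite{Caru18} are defined recursively. Put $\M^{(0)}=\M$, and let $\M^{(j+1)}$ be the
set of pairs $\{x,y\}$ of distinct intersecting members of $\M^{(j)}$. A section over $\{x,y\}$ is a pair
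of sections, over $x$ and over $y$, that agree on $x\cap y$. This is the $(j+1)$-th joint model. Unpacking
the nested pairs, a section \emph{contains} certain accounts of the original contexts. The $j$-th joint
model \emph{detects} an account $s$ if all its sections containing $s$ have nonzero obstruction.
Conjecture~9.1 of \cite{Caru18} asserts that for every model some $j$ detects the accounts that have no
global extension.

\subsection{The undetectable Rashomon pattern}
\begin{theorem}\label{thm:main}
For every $d\ge3$ there is $\varepsilon>0$ such that, for infinitely many $N$, there is a connected
configuration $X$ of $N$ rays in $\R^d$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item Every map $X\to\{0,1\}$ fails to be an account on at least $\varepsilon|\M|$ contexts. In particular
$\F(X)=\emptyset$.
\item The girth is at least $\varepsilon\log N$.
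\item $X$ passes the test of level $\lfloor\varepsilon N\rfloor$. In particular $\gamma(s)=0$ for every
account $s$ of every context.
\item No joint model, of any order, detects any account of any context.
\end{enumerate}
\end{theorem}

Parts (i) and (iv) refute Car\`u's conjecture. Part (iii) shows that quantum strong contextuality need not
be of All-versus-Nothing type over any ring, because such an argument forces all the classes $\gamma(s)$ to
be nonzero \cite[Theorem~21]{ABKLM}.

No Kochen--Specker set passes the test of level $N$, so the order of the level in (iii) is optimal. The
order in (ii) is optimal too.

\begin{proposition}
A Kochen--Specker set of $N$ rays in dimension $d\ge3$ has girth $O(\log N)$.
\end{proposition}
\begin{proof}
Take a minimal family of contexts with no common account. Call a ray \emph{shared} if it lies in at least
two of them, and let $\Gamma$ be the incidence graph of the family and its shared rays. Every context has
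degree at least $2$ in $\Gamma$, since otherwise an account of the other contexts would extend to it.

Next, two contexts of degree $2$ cannot be joined by a ray of degree $2$. Otherwise take an account of the
remaining contexts and give the value $0$ to the shared rays still unassigned. Each of the two contexts
has an unshared ray, as $d\ge3$, and can be completed.

So every path on four vertices contains a vertex of degree at least $3$. If the girth is $g\ge3$, the
non-backtracking walks of length $g-1$ from a fixed vertex are paths with distinct endpoints. There are at
least $2^{\lfloor(g-1)/4\rfloor}$ of them. Two contexts share at most one ray, so $\Gamma$ has at most
$N+N^2$ vertices, and the bound follows.
\end{proof}

\section{Building the perspectives (geometry and sparsity)}
The plan is to replace each basis of an ordinary Kochen--Specker set by a large cluster of nearby bases,
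and to connect the clusters sparsely by flexible gadgets. The sparsification follows Erd\H{o}s
\cite{Erdos}. Flexible gadgets attached to clusters of points appear in O'Donnell's unit-distance graphs of
large girth \cite{OD}; see \cite{BD} for orthogonality graphs of large girth and chromatic number. The
gadget below is the true-implies-false diagram of Kochen and Specker \cite{KS,Ram}, adapted to dimension
$d$ and cut open into a tree.

Fix $d\ge3$, and put $m=2d-2\ge4$ and $[d]=\{1,\dots,d\}$. All constants depend only on $d$. A
\emph{placement} of a $d$-uniform hypergraph assigns unit vectors in $\R^d$ to its vertices so that each
edge becomes an orthonormal basis.

\subsection{Forests can be placed generically}
\begin{lemma}\label{lem:forest}
Let $u,v$ be distinct vertices of a finite forest that lie in no common edge. Any placement has arbitrarily
small perturbations with $\ip uv\notin\{0,\pm1\}$.
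\end{lemma}
\begin{proof}
Place the edges one at a time. An edge disjoint from its predecessors contributes a parameter in $O(d)$.
An edge meeting them in one vertex contributes a parameter in $O(d-1)$, relative to an earlier frame
through that vertex. Thus the placements form a product of orthogonal groups, on which $\ip uv$ is real
analytic. It suffices to show that this function is nonconstant on each connected component.

If $u$ and $v$ lie in different trees, rotate one tree. Otherwise let $u=w_0,w_1,\dots,w_\ell=v$ be a
shortest path, with $\ell\ge2$, and use induction on $\ell$. Each component contains a placement with
$w_1\ne\pm v$. This holds by orthogonality if $\ell=2$, and by induction if $\ell>2$. Now rotate the branch
at $w_1$ that contains $u$ by $SO(w_1^\perp)$. This fixes $v$ and moves $u$ over the unit sphere of
$w_1^\perp$, so $\ip uv$ varies.
\end{proof}

\subsection{A flexible gadget}
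The \emph{gadget} has two disjoint edges $Y=\{y_1,\dots,y_d\}$ and $Y'=\{y'_1,\dots,y'_d\}$, and $m$
further vertices $t_i,t'_i$ ($1\le i<d$), called \emph{terminals}. Each of the pairs
\[
\{y_i,t_i\},\qquad \{y'_i,t'_i\}\qquad(1\le i<d),\qquad\text{and}\qquad\{y_d,y'_d\}
\]
is completed by $d-2$ new vertices to an edge, called a \emph{link}. The gadget is a tree. Its
non-terminal vertices are \emph{internal}. Call a placement of the gadget \emph{regular} if the map
\begin{equation}\label{eq:reg}
SO(d)^2\ni(R,R')\longmapsto
\Bigl(\bigl(\ip{Ry_i}{t_i}\bigr)_{i<d},\ \bigl(\ip{R'y'_i}{t'_i}\bigr)_{i<d},\ \ip{Ry_d}{R'y'_d}\Bigr)
\in\R^{2d-1}
\end{equation}
has surjective derivative at the identity. Regularity is an open condition. By the implicit function
theorem, a regular placement can follow any sufficiently small motion of its terminals by a small motion of
$Y$ and $Y'$. The links then follow by Gram--Schmidt.

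\begin{lemma}\label{lem:gadget}
\textup{(a)} Values in $\{0,1\}$ on the terminals extend to an account of every edge of the gadget if and
only if they are not all $1$.

\textup{(b)} For any orthogonal unit vectors $p,q$, there is a regular placement with $t_1=t'_1=q$ and all
other terminals at $p$.
\end{lemma}
\begin{proof}
(a) A link can be completed exactly when its two named vertices do not both have value $1$. If all
terminals have value $1$, then $y_d$ and $y'_d$ are both forced to be $1$, which is impossible. If $t_i$
has value $0$, choose $y_i$ in $Y$ and $y'_d$ in $Y'$. The case of $t'_i$ is symmetric.

(b) Choose an orthonormal basis $e_1,\dots,e_d$ with $e_1=p$ and $q=(e_{d-1}+e_d)/\sqrt2$. Put $y_i=e_i$.
Let $y'_1,\dots,y'_d$ be the same basis with its last two vectors exchanged. All linked pairs are
orthogonal, so the links can be completed.

Differentiate \eqref{eq:reg} in the direction of antisymmetric matrices $(A,A')$. The first $d-1$
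components are $\ip{Ap}{q}$ and $-\ip{Ap}{y_i}$ for $2\le i<d$. The vectors $q,y_2,\dots,y_{d-1}$ form a
basis of $p^\perp$, and $Ap$ is an arbitrary vector of $p^\perp$. So these components take arbitrary
values. The same holds for the next $d-1$ components, using $A'$. Finally, add to $A$ a generator of
rotations of the $(e_{d-1},e_d)$-plane. This leaves $Ap$ unchanged and alters the last component,
$\ip{Ae_d}{e_{d-1}}+\ip{e_d}{A'e_{d-1}}$, by any desired amount.
\end{proof}

\subsection{A sparse system of clauses}
For $d\ge3$, no map from the rays of $\R^d$ to $\{0,1\}$ selects exactly one ray from every orthogonal
basis \cite{KS}. By compactness, finitely many orthonormal bases $B_i=(b_{i1},\dots,b_{id})$,
$1\le i\le h$, already admit no such map. Therefore \emph{every choice of one vector from each $B_i$
includes two orthogonal vectors}. Otherwise the chosen rays would meet each $B_i$ exactly once.

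Take $h$ clusters of $n$ \emph{variables} each, with values in $[d]$. A \emph{type} is a quadruple
$(i,a,j,b)$ with $i\ne j$ and $b_{ia}\perp b_{jb}$. A \emph{clause} of this type has $m$ slots. Of these,
$m-2$ hold variables from cluster $i$ and carry the value $a$, and two hold variables from cluster $j$ and
carry the value $b$. The clause is \emph{violated} if each of its variables takes the value carried by its
slot.

The \emph{cost} of a partial assignment is the number of unassigned variables plus the number of violated
clauses. For a set $T$ of clauses, $\partial T$ denotes the set of variables that fill exactly one slot in
$T$.

\begin{lemma}\label{lem:clauses}
There are $\delta,\kappa>0$ such that, for all large $n$, there is a set $\Q$ of clauses with
$\delta n<|\Q|\le n/\kappa$ and the following properties.
\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=3em]
\item Each clause has $m$ distinct variables. The graph joining the clauses to their variables is
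connected, and each of its cycles has at least $\kappa\log n$ clauses.
\item $|\partial T|\ge|T|$ for every $T\subseteq\Q$ with $|T|\le\delta n$.
\item Every partial assignment to the variables of $\Q$ has cost at least $\kappa|\Q|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix an integer $\Delta\ge8(2d)^m(h\ln(d+1)+1)$. Draw $\Delta n$ clauses of each type, filling all slots
independently and uniformly from their clusters. Let $Dn$ be the total number of clauses.

\emph{Cost.} Fix a partial assignment with at most $n/2$ unassigned variables. In each cluster some value
has frequency at least $1/(2d)$. Two of the vectors labelled by these values are orthogonal. This gives a
type whose clauses are violated independently, each with probability at least $(2d)^{-m}$. By the Chernoff
bound, fewer than $4n$ of them are violated with probability at most $(d+1)^{-hn}e^{-n}$. So, with
probability at least $1-e^{-n}$, every such assignment violates at least $4n$ clauses.

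\emph{Cycles.} Count a repeated variable within a clause as a cycle with one clause. A cycle with $\ell$
clauses requires coincidences in $\ell$ disjoint pairs of slots. The expected number of these cycles is at
most $(Dnm^2)^\ell n^{-\ell}=(Dm^2)^\ell$. The sum over $\ell\le\ln n/(2\ln(Dm^2))$ is at most $2\sqrt n$.
With probability tending to $1$, there are at most $n$ such short cycles.

\emph{Expansion.} Reveal the $mt$ slots of $t\le n/m$ given clauses in order. Each repeats an earlier
variable with conditional probability at most $mt/n$. If there are $\rho$ repeats, at least $mt-2\rho$
variables fill exactly one slot. So a failure of (P2) requires $\rho>3t/2$. The probability that some set
of $t$ clauses fails is at most
\[
\Bigl(\frac{eDn}{t}\Bigr)^t2^{mt}\Bigl(\frac{mt}{n}\Bigr)^{3t/2}
=\Bigl(eD\,2^m m^{3/2}\sqrt{t/n}\Bigr)^t\le4^{-t}
\]
for $t\le\delta n$, if $\delta$ is small enough. These bounds sum to at most $1/3$.

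Choose an outcome in which all three events hold, and delete one clause from each short cycle. Every
partial assignment still has cost at least $n/2$. The minimum cost is additive over connected components.
Hence some component with at least one clause has minimum cost at least $1/(2D)$ times its number of
clauses. Let $\Q$ be this component.

By (P2), any set of at most $\delta n$ clauses can be satisfied. Indeed, set aside a clause with a variable
that occurs in no other, satisfy the rest by induction, and then adjust that variable. So
$|\Q|>\delta n$, and a small enough $\kappa$ completes the proof.
\end{proof}

\subsection{The configuration: proof of (i) and (ii)}
Discard the variables that do not occur in $\Q$. Write $c(z)$ for the value carried by the slot of $z$ in
the clause $c$. Form a hypergraph $H$ as follows.
\begin{itemize}[leftmargin=2em]
\item Each variable $z$ receives an edge $C_z=\{(z,a):a\in[d]\}$.
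\item Each clause $c$ receives its own gadget, whose terminals are the vertices $(z,c(z))$ for $z\in c$.
The two slots from cluster $j$ supply $t_1$ and $t'_1$.
\end{itemize}
Then $H$ is connected, and its numbers of vertices and edges are both $\Theta(n)$.

In the incidence graph of $H$, contract each $C_z$ together with its vertices, and each gadget together
with its internal vertices. The contracted pieces are disjoint trees, and the result is the graph in (P1).
A loop of $H$ therefore visits the gadgets of all the clauses on some cycle of that graph. So $H$ has girth
at least $\kappa\log n$. For the same reason, all the $C_z$ together with fewer than $\kappa\log n$ gadgets
form a forest.

Place $(z,a)$ at $b_{ia}$ when $z$ lies in cluster $i$, and place each gadget regularly by
Lemma~\ref{lem:gadget}(b). This placement has many coincidences, which I now remove.

Let $u,v$ be distinct vertices in no common edge. They lie in a forest made of all the $C_z$ and at most
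two gadgets. Perturb this forest by Lemma~\ref{lem:forest} so that $\ip uv\notin\{0,\pm1\}$. Every other
gadget meets the rest of $H$ only in its terminals, and follows the perturbation by regularity. Treat the
finitely many pairs $u,v$ in turn. Make each perturbation small enough to preserve regularity and the
inequalities already obtained.

Distinct vertices now give distinct rays, and two rays are orthogonal exactly when they share an edge. As
there are no loops of length $2$ or $3$, each set of mutually orthogonal rays lies in one edge. So the rays
form a configuration $X$ whose contexts are exactly the edges of $H$, and $N=\Theta(n)$. This proves (ii).

A map $X\to\{0,1\}$ defines a partial assignment, in which $z$ is assigned exactly when the map is an
account of $C_z$. By Lemma~\ref{lem:gadget}(a), each violated clause has a failing context in its gadget.
The number of failing contexts is therefore at least the cost, and (P3) gives (i).

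\section{Gluing with signs: why the tests fail}
That random clause systems can fool the level-$k$ test is known \cite{CN,CGP}. I give a direct argument,
because it has to cover the gadgets and because its explicit formula also yields (iv). The closure
operation is of the kind used by Alekhnovich and Razborov \cite{AR}. The formula is an integer analogue of
the planted local distributions of \cite{KMOW}.

\subsection{The accounts that survive}
Put $K=\lfloor\delta n\rfloor$ and $L=\lfloor K/2\rfloor$. Let $W$ be a set of at most $L$ variables. Call
$T\subseteq\Q$ \emph{confined} to $W$ if $|T|\le K$ and $\partial T\subseteq W$. By (P2), such a set has
$|T|\le|W|$. The union of two confined sets is therefore confined, and there is a largest one, $\cl(W)$.

The set $\cl(W)$ increases with $W$ and contains every clause whose variables all lie in $W$. Let
$\overline W$ consist of $W$ and the variables of $\cl(W)$, so that $|\overline W|\le(m+1)|W|$. Then
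\begin{equation}\label{eq:escape}
T\ne\emptyset,\quad |T|\le L,\quad T\cap\cl(W)=\emptyset
\quad\Longrightarrow\quad \partial T\not\subseteq\overline W .
\end{equation}
Indeed, $T\cup\cl(W)$ has at most $K$ clauses and is not confined. So some $z\notin W$ occurs in exactly
one of its clauses. That clause is not in $\cl(W)$, because $\partial\cl(W)\subseteq W$. Hence
$z\in\partial T\setminus\overline W$.

Let $k$ be the largest integer with $2m(m+1)k<L$, so that $k=\Theta(N)$. For $U\subseteq X$ with
$|U|\le k$, let $\var(U)$ consist of the variables $z$ for which $C_z$ meets $U$, together with all
variables of the clauses whose gadgets have an internal ray in $U$. Then $|\var(U)|\le mk$.

A \emph{$T$-account} is a map $X\to\{0,1\}$ that is an account of every $C_z$ and of every context in the
gadgets of $T$. Define
\[
\Hh(U)=\{u|_U:\ u\text{ is a }\cl(\var(U))\text{-account}\}.
\]
This is a presheaf, since $\var$ and $\cl$ are monotone. It is contained in $\F$, because a gadget outside
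$\cl(\var(U))$ has no internal ray in $U$, so each of its contexts meets $U$ in at most one ray.

For a context $C$ we have $|\cl(\var(C))|\le m$. These gadgets and the $C_z$ form a forest containing $C$,
so $\Hh(C)=\F(C)$. This is condition (a) of Section~\ref{sec:tests}.

\subsection{An integer-valued expectation: proof of (iii)}\label{sec:signed}
Give the values in $[d]$ the weights $w=(1,1,-1,0,\dots,0)$, which sum to $1$. For each $a\in[d]$, choose
$a'\in\{1,2\}\setminus\{a\}$ and put $\varphi_a=\one_{\{a\}}-w(a)\one_{\{a'\}}$. Then
\[
\varphi_a(a)=1,\qquad \sum_{b\in[d]}w(b)\varphi_a(b)=0 .
\]

Fix $s\in\Hh(U_0)$. Put $T_0=\cl(\var(U_0))$, and choose a $T_0$-account $u_0$ extending $s$. Call the
variables in $F=\overline{\var(U_0)}$ \emph{frozen}, and let $\sigma$ be the values that $u_0$ gives them.
These values satisfy every clause of $T_0$.

For an integer-valued function $f$ of the assignment $\omega$, define $E[f]\in\Z$ by fixing the frozen
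variables at $\sigma$ and summing each other variable against $w$. For a clause $c\notin T_0$ and a set $T$
of such clauses, put
\[
\phi_c(\omega)=\prod_{z\in c\setminus F}\varphi_{c(z)}(\omega_z),\qquad \phi_T=\prod_{c\in T}\phi_c .
\]
These functions have two immediate properties.
\begin{enumerate}[label=(\Alph*),leftmargin=2.5em]
\item $E[\phi_Tf]=0$ if $\partial T$ contains an unfrozen variable on which $f$ does not depend. To see
this, sum over that variable first.
\item $\phi_cf=f$ if $f$ vanishes whenever $c$ is satisfied, since $\phi_c=1$ wherever $c$ is violated.
\end{enumerate}
Now define the additive, integer-valued functional
\begin{equation}\label{eq:Lambda}
\Lambda(f)=\sum_{T\subseteq\Q\setminus T_0,\ |T|\le L}(-1)^{|T|}\,E[\phi_Tf].
\end{equation}

\begin{lemma}\label{lem:Lambda}
\textup{(1)} If $f$ depends only on frozen variables, then $\Lambda(f)=f(\sigma)$.

\textup{(2)} Suppose $f$ depends only on a set $W$ with $|W|+|F|<L$, and vanishes whenever some fixed
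clause $c$ is satisfied. Then $\Lambda(f)=0$.
\end{lemma}
\begin{proof}
(1) By \eqref{eq:escape} and (A), only $T=\emptyset$ contributes.

(2) If $c\in T_0$, then $\sigma$ satisfies $c$ and every term is zero. Otherwise, by (B), the terms for $T$
and $T\cup\{c\}$ cancel whenever $c\notin T$ and $|T|<L$. Each remaining term has $|T|=L$. Then
$|\partial T|\ge L>|W|+|F|$ by (P2), and the term vanishes by (A).
\end{proof}

Next, turn each assignment $\omega$ into a map $\Phi(\omega):X\to\{0,1\}$. On $C_z$, select the ray
$(z,\omega_z)$. On the internal rays of the gadget of $c$, use a fixed rule that depends only on
$\omega|_c$ and gives an account of all its contexts whenever $c$ is satisfied. Such a rule exists by
Lemma~\ref{lem:gadget}(a). For $c\in T_0$, choose the rule to reproduce $u_0$ when $\omega|_c=\sigma|_c$.
For $|U|\le k$, set
\[
r_U=\sum_{s'\in\{0,1\}^U}\Lambda\bigl(\one[\Phi(\omega)|_U=s']\bigr)\,s' .
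\]
Additivity gives $r_U|_V=r_V$ for $V\subseteq U$. The restriction $\Phi(\omega)|_U$ depends only on
$\var(U)$. Since $\var(U_0)\subseteq F$, Lemma~\ref{lem:Lambda}(1) gives $r_{U_0}=s$.

It remains to show that $r_U\in\Z\Hh(U)$. If $\omega$ satisfies $\cl(\var(U))$, then
$\Phi(\omega)|_U\in\Hh(U)$. So for $s'\notin\Hh(U)$, the function $\one[\Phi(\omega)|_U=s']$ is a sum of
indicators of assignments to $W=\overline{\var(U)}$, each of which violates a clause of $\cl(\var(U))$.
Since $|W|+|F|\le2m(m+1)k<L$, Lemma~\ref{lem:Lambda}(2) shows that the coefficient of $s'$ is zero. This
proves condition (b), and hence (iii).

\subsection{Joint models of every order: proof of (iv)}
Here a single configuration must defeat all orders $j$, so a bound on the size of $T$ is no longer enough.
The remedy is to apply \eqref{eq:Lambda} on the universal cover, where no truncation is needed. The case
$j=0$ is part of (iii), so let $j\ge1$.

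Let $G_i$ be the intersection graph of $\M^{(i)}$. Then $\M^{(i+1)}$ is the edge set of $G_i$, and
$G_{i+1}$ is the line graph of $G_i$.

\emph{The section.} Let $s\in\F(C)$. Choose a clause $c_0$ such that $C$ belongs to the tree $H_0$ formed
by the gadget of $c_0$ and the contexts $C_z$, $z\in c_0$. Extend $s$ to an account $u_0$ of $H_0$.

The intersection graph of $H_0$ is connected and has a vertex of degree at least $3$, namely $Y$. All its
iterated line graphs are therefore connected and contain a triangle. In particular, each of their vertices
lies on an edge. By induction, some $x_0\in\M^{(j)}$ is built from contexts of $H_0$ alone, with $C$ among
them. The account $u_0$ defines a section $t$ over $x_0$ that contains $s$. I show that the obstruction of
$t$ vanishes.

\emph{The functional.} Let $\widetilde H$ be the hypergraph given by the universal cover of the incidence
graph of $H$, and let $\Pi$ be the deck group. The gadgets and the contexts $C_z$ are trees, so they lift
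isomorphically. Thus $\widetilde H$ is built from a lifted clause system whose clause--variable graph is a
tree.

Let $T_0$ now be the set of lifts of $c_0$, and freeze their variables at the values given by $u_0$. By
(P1), any other clause of $\Q$ shares at most one variable with $c_0$. So each lifted clause outside $T_0$
has at least three unfrozen variables. Define $E$, $\phi_T$ and $\Phi$ as before, using the same rules on
all lifts. For $f$ depending on a finite set $W$ of lifted variables, put
\[
\widetilde\Lambda(f)=\sum_{T\text{ finite},\ T\cap T_0=\emptyset}(-1)^{|T|}\,E[\phi_Tf].
\]
A nonempty $T$, together with its unfrozen variables, forms a finite forest whose leaves are unfrozen
variables in $\partial T$. By (A), its term vanishes unless all these leaves lie in $W$. In that case $T$
lies in the finite subtree spanned by $W$.

So the sum has finitely many nonzero terms, and Lemma~\ref{lem:Lambda}(1) holds for $\widetilde\Lambda$.
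Part (2) holds with no restriction on $|W|$, because the terms for $T$ and $T\cup\{c\}$ now all cancel. By
construction, $\widetilde\Lambda$ is additive and $\Pi$-invariant.

\emph{The compatible family.} Let $\widetilde G_i$ be the analogue of $G_i$ for $\widetilde H$. Two
contexts of $H$ share at most one ray. Hence $\widetilde G_0\to G_0$ is a covering of simple graphs, and
$\Pi$ is transitive on its fibres.

Both properties pass to line graphs. The neighbours of an edge are the other edges at its two ends, and
these lift bijectively. A lift of an edge is determined by the lift of one of its ends. So both properties
hold for every $\widetilde G_i\to G_i$.

For a lift $\tilde x$ of $x\in\M^{(i)}$, define recursively
\[
\omega[\tilde C]=\Phi(\omega)|_{\tilde C}\in\{0,1\}^C,\qquad
\omega[\{\tilde x,\tilde y\}]=(\omega[\tilde x],\omega[\tilde y]).
\]
The value $\omega[\tilde x]$ depends on finitely many variables. It is a section over $x$ whenever $\omega$
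satisfies the finitely many clauses whose gadgets contribute contexts to $\tilde x$. The required agreement
on overlaps holds because, for adjacent lifts, $\tilde x\cap\tilde y$ projects onto $x\cap y$. Put
\[
r_x=\sum_{t'}\widetilde\Lambda\bigl(\one[\omega[\tilde x]=t']\bigr)\,t' .
\]
By part (2), only sections have nonzero coefficients. By part (1), the coefficients sum to $1$. By
invariance, $r_x$ does not depend on the lift.

If $x,x'\in\M^{(j)}$ meet in $y\in\M^{(j-1)}$, then $r_x$ and $r_{x'}$ both restrict to $r_y$. So the
family is compatible. Finally, lift $x_0$ inside a lift of $H_0$. Then $\omega[\tilde x_0]$ depends only on
frozen variables, and part (1) gives $r_{x_0}=t$. The obstruction of $t$ vanishes. Taking $\varepsilon$
small enough for (i)--(iii) completes the proof of Theorem~\ref{thm:main}.

\section{A bridge to data analysis: testing for a joint distribution}
Ghose \cite{Ghose} also proposes gluing as a language for context effects in behavioural data, where the
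question is whether one joint distribution explains all contexts. The configurations above show how little
a partial check may reveal.

\subsection{Small parts of the data look classical}
\begin{proposition}
For the configurations constructed above, the following hold.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.5em]
\item In every state, the Born distributions of any fewer than $\varepsilon\log N$ contexts are marginals
of one joint distribution.
\item In the maximally mixed state, the same is true of any $K=\Theta(N)$ contexts.
\item In no state is it true of all the contexts.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) The contexts form a forest. Sample them in order, each conditionally on the one ray, if any, that it
shares with its predecessors. This is the construction of Vorob'ev \cite{Vor}.

(b) The contexts involve a set $T$ of at most $K$ gadgets. I claim that the rays can be coloured with $d$
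colours so that every $C_z$, and every context of these gadgets, receives all $d$ colours. Use induction on
$|T|$. By (P2), some clause of $T$ has a variable $z$ that occurs in no other. Colour everything except the
internal rays of its gadget. By symmetry, assume that its terminal in $C_z$ is linked to $Y$.

Colour $Y'$ so that each $y'_i$ differs from $t'_i$. Then colour $Y$ so that each ray differs from its
linked partner, ignoring the terminal in $C_z$. In both steps, $d-1$ rays must each avoid one colour and
the last ray is unconstrained, so greedy colouring succeeds. Permute the colours on $C_z$ so that the
remaining terminal differs from its partner, and complete the links. This proves the claim.

Now give the value $1$ to the rays of one uniformly random colour. This reproduces the uniform distribution
on each of the contexts.

(c) Such a distribution would be supported on $\F(X)$, which is empty.
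\end{proof}

\subsection{Direct influence plays no part}
The Born probability of a ray is the same in every context containing it. So these systems have no direct
influence, and the Contextuality-by-Default criterion \cite{DK} reduces to the existence of a joint
distribution. They are contextual in that sense in every state.

The margin does not shrink as the systems grow. The quantum probability that a uniformly random context
shows exactly one value $1$ equals $1$. By Theorem~\ref{thm:main}(i), any joint distribution on
$\{0,1\}^X$ gives at most $1-\varepsilon$. Vanishing obstruction classes, even together with classical
models for all small parts of a data set, are thus compatible with a fixed distance from every global
model.

\section{Concluding remark}
A nonzero \v{C}ech class certifies a Rashomon effect, but the effect cannot be identified with such a
class, even for sharp measurements on a qutrit. Joint models do not close the gap, and the level-$k$ test
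can require $k$ proportional to the number of rays.

The examples are obtained probabilistically, and I have made no attempt to optimize the constants. They
contain rays that lie in only one context, so they do not settle the conjecture in \cite{AMB} about covers
with suitable symmetry and connectedness. The statements also concern the given measurements: adding
further rays may make an obstruction appear.

\end{document}
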